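# The longest arithmetic progression in a random set: optimal Poisson approximation and the lower tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Yadin and Zeitouni proved an extreme-value law for the longest arithmetic progression in a random subset of $\{1,\dots,N\}$ or $\mathbb Z_N$. We find the first correction to this law, its exact rate of convergence $\log^2N/N$, and the exact range in which it holds with relative error $o(1)$. We then determine the logarithmic asymptotics of the lower tail down to slightly less than half the typical length. Near half the typical length the tail stops being doubly exponential, and we compute the transition.

## 1. Results

Fix $p\in(0,1)$, and put $q=1-p$ and $\ell=\log_{1/p}N$. Let $\xi_1,\dots,\xi_N$ be independent Bernoulli($p$) variables. Let $U$ be the length of the longest arithmetic progression in $\{v:\xi_v=1\}$ (the *interval model*). Let $W$ be the same quantity for progressions modulo $N$ with distinct terms (the *cyclic model*). We write $L$ for either. For $2\le k\le N$ set

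$$
\lambda=\begin{cases}\dfrac{N^2p^k}{2k}\Big(q+\dfrac1{k-1}\Big),&L=U,\\[2mm] \dfrac{qN^2p^k}{2},&L=W,\end{cases}
\qquad M=\frac{pN}{qk^2},\qquad \theta=\frac\lambda M .
$$

Asymptotics are as $N\to\infty$, and constants may depend on $p$.

### Previous results

Benjamini, Yadin and Zeitouni [1] proved, for $p=1/2$, the limit law

$$e^{\lambda}\,\mathbb P(L<k)\to1\tag{1}$$

when $\lambda$ is bounded. In particular, $L\sim2\ell$ in probability. The strongest refinement I know is due to Zhao and Zhang [2, Theorems 1.1 and 1.2]:

$$
\max_k|\mathbb P(U<k)-e^{-\lambda}|=O\Big(\frac{\log^4N\log\log N}N\Big),\qquad
\max_k|\mathbb P(W<k)-e^{-\lambda}|=O\Big(\frac{\log^7N}N\Big).
$$

These bounds yield (1) only when $\lambda\le\log N$, which requires $k\ge2\ell-O(\log\log N)$.

For *fixed* $k$ and $p\to0$, much is known about the probability of containing no $k$-term progression. Mousset, Noever, Panagiotou and Samotij [3] give cumulant expansions, and Kozma and Samotij [4] treat the supercritical regime. The critical regime was recently solved by Jenssen, Perkins, Potukuchi and Simkin [5,6] and by Kwan and Pham [7]. Their formula balances an entropy cost against a Poisson cost, as (2) below does, and the Lambert function appears there too. It does not cover our setting, where $k\asymp\log N$ and $p$ is constant. Its error term $o(Np)$ would also swallow our main term.

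### New results

In the interval model put $\kappa=\frac{10}3-\frac{2\pi^2}9$ and $\rho=0$. In the cyclic model put $\kappa=1$, and let $\rho\le k^2$ be the number of elements of $\mathbb Z_N$ of order less than $k$.

**Theorem 1.** There is $\theta_0>0$ such that, uniformly for $k\le4\ell$ with $\theta\le\theta_0$,
$$
\log\mathbb P(L<k)=-\lambda\Big[1-\frac\kappa2\theta-\frac\rho N+O\Big(\theta^2+\frac{\theta}{\sqrt k}+\frac{k^{3/2}}N\Big)\Big].
$$

**Corollary 2.** (a) Uniformly for $2\le k\le N$,
$$
\mathbb P(L<k)=e^{-\lambda}\Big(1+\frac{\kappa q}{2p}\frac{k^2\lambda^2}N+\frac{\rho\lambda}N\Big)+O\Big(\frac{\log^{3/2}N}N\Big).
$$
Consequently $\max_k|\mathbb P(L<k)-e^{-\lambda}|\asymp\log^2N/N$.

(b) The limit law (1) holds if and only if $\lambda=o(\sqrt N/\log N)$.

The main result goes beyond the Poisson regime $\theta\to0$. In the interval model, let $I\subset[0,1]$ be the interval between two independent uniform points. In the cyclic model let $I=[0,1]$. Write $f_I$ for the average of $f$ over $I$, write $\|\cdot\|$ for the $L^2[0,1]$ norm, and define

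$$
\Phi(\theta)=\min_{f\in L^2[0,1]}\Big\{\tfrac12\|f\|^2+\theta\,\mathbb E\,e^{-f_I}\Big\}.\tag2
$$

**Theorem 3.** If $\ell-o(\sqrt\ell)\le k\le4\ell$, then
$$
-\log\mathbb P(L<k)\sim\frac{pN}{qk^2}\,\Phi(\theta).
$$
In the cyclic model, $\Phi(\theta)=w+w^2/2$, where $we^w=\theta$. In both models, $\Phi(\theta)\sim\theta$ as $\theta\to0$ and $\Phi(\theta)\sim\frac12\log^2\theta$ as $\theta\to\infty$.

For example, for $p=1/2$,
$$
-\log\mathbb P(U<\log_2N)\sim\frac N2\Big(\frac{\log\log N}{\log_2N}\Big)^2,\qquad
-\log\mathbb P(W<\log_2N)\sim2N\Big(\frac{\log\log N}{\log_2N}\Big)^2 .
$$

For $U$, the lower end of the range in Theorem 3 is optimal to first order.

**Proposition 4.** For $2\le k\le\ell$,
$$-\log\mathbb P(U<k)=O\Big(\frac Nk\Big(1+\frac{\ell-k}{\log k}\Big)\Big).$$
Hence the formula of Theorem 3 fails for $U$ whenever $k\asymp\ell$ and $(\ell-k)\log\ell/\ell\to\infty$.

We do not determine the asymptotics when $\ell-k$ has order $\sqrt\ell$ or larger.

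**The convention of [1].** In [1] a progression must be preceded by a zero. Theorems 1 and 3 and Corollary 2 also hold with this convention. For $W$ nothing changes, and for $U$ one takes $\lambda=qN^2p^k/(2k)$; the proofs cover both conventions.

In the notation of [1], $\lambda=2^{-(x_N+3)}$ for $W$. So the hypothesis $\inf x_N>-\infty$ is replaced by the necessary and sufficient condition $2^{-x_N}=o(\sqrt N/\log N)$. For $U$ and bounded $y_N$ one gets $\lambda\sim2^{-(y_N+2)}$, twice the value printed in the revised arXiv version of [1].

**Standard tools.** We write $D(\cdot\|\cdot)$ for relative entropy, and use its chain rule and Pinsker's inequality. Jensen's inequality gives
$$-\log\mathbb E_Pe^{-F}\le D(Q\|P)+\mathbb E_QF.\tag3$$
We also use two inequalities for independent Bernoulli variables [8].

* *Harris:* decreasing events are positively correlated.
* *Janson:* if $E_i$ is the event that all variables indexed by a set $S_i$ equal 1, then
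$$-\log\mathbb P\Big(\bigcap_i E_i^c\Big)\ge\sum_i\mathbb P(E_i)-\frac12\sum_{i\ne j,\ S_i\cap S_j\ne\emptyset}\mathbb P(E_i\cap E_j).$$

All sums over pairs are over ordered pairs.

## 2. Patterns

Unless stated otherwise, $N$ is large and $\ell/2\le k\le4\ell$.

As in [1,2], a *pattern* $\alpha=(a,d)$ has a *body* $\{a,a+d,\dots,a+(k-1)d\}$ and a *head* $a-d$.

* In the interval model we take all $(a,d)$ with $d\ge1$ and body in $\{1,\dots,N\}$. If $a\le d$, the pattern has no head.
* In the cyclic model we take all $a$, and all $1\le d<N/2$ whose order in $\mathbb Z_N$ is at least $k+\sqrt k$.

The pattern *occurs* if $\xi=1$ on its body and $\xi=0$ at its head, if it has one. Call this event $A_\alpha$, and put $\mu_\alpha=\mathbb P(A_\alpha)$. In set notation, $\alpha$ means the body together with the head.

Let $\mathcal E$ be the set of patterns with a head. Put $n=|\mathcal E|$ and $\mu=qp^k$, and let $G$ be the event that no pattern of $\mathcal E$ occurs. With either convention, $\{L<k\}\subset G$.

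The interval contains $N^2/(2(k-1))+O(N)$ progressions of length $k$, of which $n=N^2/(2k)+O(N)$ have a head. The group $\mathbb Z_N$ has at most $m$ elements of order $m$, so $O(k^{3/2})$ elements have order in $[k,k+\sqrt k)$. Hence in both models

$$
\sum_\alpha\mu_\alpha=\lambda\Big(1-\frac\rho N+O\Big(\frac{k^{3/2}}N\Big)\Big),\qquad n\mu=\lambda\big(1+O(1/k)\big).\tag4
$$

The next lemma refines the overlap counts of [1,2].

**Lemma 5.**

(i) If two distinct patterns with the same difference intersect, the head of one lies in the body of the other.

(ii) For each $\alpha$, there are $O(k^5)$ patterns $\beta$ with $|\alpha\cap\beta|\ge2$.

(iii) Let $\Gamma=\sum p^{2k-|\alpha\cap\beta|}$, summed over pairs with different differences and $|\alpha\cap\beta|\ge2$. Then $\Gamma=O\big(\lambda(kp^{k/2}+1/N)\big)$. In particular, $\Gamma=O(\lambda N^{-1/5})$.

*Proof.* (i) In the interval model, the head of the later pattern lies in the body of the earlier one. In the cyclic model the patterns are intersecting arcs of a cycle with different starting points, so one contains the start of the other.

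(ii) Choose two points of $\alpha$ and their positions in $\beta$, in $O(k^4)$ ways. The difference $d'$ of $\beta$ then satisfies an equation $jd'=z$ with $1\le j\le k$, which has at most $k$ solutions.

(iii) Let $\alpha=(a,d)$ and $\beta=(a',d')$. Note that $d'\ne\pm d$.

First suppose that we are in the interval model, or that $d$ has order greater than $2k^2$. Each common point gives a pair $(j,j')$ with $a+jd=a'+j'd'$. The difference $(x,y)$ of two such pairs satisfies $xd=yd'$ and $0<|x|,|y|\le k$. Two linearly independent differences would give $(xy'-x'y)d=0$ with $0<|xy'-x'y|\le2k^2$, which is impossible.

The differences therefore generate a cyclic subgroup of $\mathbb Z^2$. Its generator $(x,y)$ satisfies $xd=yd'$ and $xy\neq0$, and
$$|\alpha\cap\beta|\le1+k/\max(|x|,|y|).$$
The maximum is at least 2, since $d'\neq\pm d$. If it equals 2, there are $O(1)$ choices for $d'$. There are then $O(k)$ choices for $a'=a+jd-j'd'$, as one sees by reducing $(j,j')$ modulo $(x,y)$ until $j'\in\{0,1\}$. By (ii), these $\alpha$ contribute $O\big(\lambda(kp^{k/2}+k^5p^{2k/3})\big)$ to $\Gamma$.

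There remain $O(Nk^4)$ cyclic patterns $\alpha$ for which $d$ has order $m\le2k^2$. Put $s=\lfloor\sqrt k/5\rfloor$. We claim that $|\beta\setminus\alpha|>s$.

Suppose not, and let $1\le i\le2s+1$. The set $\beta$ contains at least $k+1-i$ pairs $(z,z+id')$, and at most $2s$ of them have an entry outside $\alpha$. So
$$|\alpha\setminus(\alpha-id')|\le i+2s\le4s+1.$$
In particular $\alpha$ meets $\alpha-d'$, so $d'=jd$ for some $2\le|j|\le m/2$. Since $\alpha$ is an arc of length $k+1$ in a cycle of length $m$, the left side equals
$$\min\big(\operatorname{dist}(ij,m\mathbb Z),\ k+1,\ m-k-1\big).$$
The last two entries exceed $4s+1$, so $\operatorname{dist}(ij,m\mathbb Z)\le i+2s$. Taking $i=1$ gives $|j|\le2s+1$. Now take $i=2s+1$. Then $i|j|\le(2s+1)^2\le m/2$, so $4s+2\le i|j|\le4s+1$. This contradiction proves the claim.

The remaining patterns thus contribute $O(Nk^9p^{k+s})=O(\lambda/N)$. ∎

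For a bounded function $g$ on subintervals of $[0,1]$, define
$$Kg(x)=\mathbb E\big[g(I)\mathbf 1_{x\in I}/|I|\big],\qquad\text{so that}\qquad\int_0^1 f\,Kg=\mathbb E[g(I)f_I].$$
Put $h=K1$. In the cyclic model $h=1$. In the interval model, integration gives
$$h(x)=-2x\log x-2(1-x)\log(1-x).$$
Since $h$ is continuous, Scheffé's lemma shows that every $Kg$ is continuous. Also $\|h\|^2=\kappa$, because
$$\int_0^1x^2\log^2x\,dx=\frac2{27},\qquad\int_0^1x(1-x)\log x\log(1-x)\,dx=\frac{37}{108}-\frac{\pi^2}{36}.$$

Let $I_\alpha=[a/N,(a+(k-1)d)/N]$ in the interval model, and $I_\alpha=[0,1]$ in the cyclic model. We call $g$ *continuous* if it is continuous in the endpoints on the closed triangle.

**Lemma 6.** For each site $v$, there are $O(n/N)$ patterns that have head $v$, or are headless and contain $v$. For fixed continuous $g$, uniformly in $v$,
$$
\frac1n\sum_{\alpha\in\mathcal E,\ \alpha\ni v}g(I_\alpha)=\frac kN\big(Kg(v/N)+o(1)\big).
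$$
For $g=1$ the $o(1)$ is $O(1/k)$. Moreover, $\frac1n\sum_{\alpha\in\mathcal E}g(I_\alpha)\to\mathbb Eg(I)$.

*Proof.* The cyclic case follows from translation invariance. In the interval model, each difference gives at most two patterns of the kinds in the first assertion, and there are $O(N/k)=O(n/N)$ differences.

It remains to sum over progressions whose body contains $v$. Put $x=v/N$. If $v=a+jd$, then $I_\alpha=[x-sz,\,x+(1-s)z]$, where $s=j/(k-1)$ and $z=(k-1)d/N$. Up to boundary points, the pairs $(s,z)$ are the points of a grid, with cells of area $1/N$, in the region
$$0\le s\le1,\qquad0<z\le\min\big(x/s,\ (1-x)/(1-s)\big).$$
The upper boundary is unimodal and at most 1, so the boundary cells have total area $O(1/k)$. The sum is therefore $N(\iint g\,dz\,ds+o(1))$, where the $o(1)$ is $O(1/k)$ if $g=1$.

The map from $(s,z)$ to the endpoints has Jacobian $z$, so the integral equals $Kg(x)/2$. Dividing by $n$ gives the formula. Summing it over $v$ gives the last assertion. ∎

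## 3. Proof of Theorem 1

The next lemma is a second-order expansion in the spirit of [3], for events that need not be monotone. Its proof combines the induction of the Lovász local lemma [8] with the sequential conditioning of Boppana and Spencer [9]. Put
$$
\delta=(k+1)\max_v\sum_{\alpha\ni v}\mu_\alpha,\qquad
\Delta_\alpha=\sum_{\beta:\,|\alpha\cap\beta|\ge2}\big(\mu_\alpha\mu_\beta+\mathbf 1_{\beta\ne\alpha}\mathbb P(A_\alpha\cap A_\beta)\big).
$$
Let $\mathbb P_{\mathcal F}$ denote probability conditioned on no pattern of the family $\mathcal F$ occurring.

**Lemma 7.** Suppose $\delta\le1/8$. For every $\mathcal F$ and every event $A$ depending on at most $2(k+1)$ sites,
$$\mathbb P_{\mathcal F}(A)\le\mathbb P(A)/(1-4\delta)\le2\,\mathbb P(A).\tag5$$
Moreover,
$$
\log\mathbb P\Big(\bigcap_\alpha A_\alpha^c\Big)=-\sum_\alpha\mu_\alpha+\frac12\sum_{|\alpha\cap\beta|=1}\operatorname{Cov}(\mathbf 1_{A_\alpha},\mathbf 1_{A_\beta})+O\Big(\sum_\alpha(\delta^2\mu_\alpha+\Delta_\alpha)\Big).
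$$

*Proof.* We prove (5) by induction on $|\mathcal F|$; the induction also shows that the conditioning events have positive probability. Let $\mathcal F'\subset\mathcal F$ consist of the patterns avoiding the sites of $A$, so that $\mathbb P_{\mathcal F'}(A)=\mathbb P(A)$. We may assume $\mathcal F'\neq\mathcal F$. By induction, the $\mathbb P_{\mathcal F'}$-probability that some pattern of $\mathcal F\setminus\mathcal F'$ occurs is at most $2\sum_{\beta\in\mathcal F\setminus\mathcal F'}\mu_\beta\le4\delta$. This gives (5).

Two patterns $\beta,\omega$ sharing exactly one site occur together with probability $O(\mu_\beta\mu_\omega)$. Thus
$$\sum_{\omega\ne\beta,\ \omega\cap\beta\ne\emptyset}\mathbb P(A_\beta\cap A_\omega)=O(\delta\mu_\beta+\Delta_\beta).\tag6$$
For $\beta\notin\mathcal F$, take $A=A_\beta$ above. Then
$$\mathbb P_{\mathcal F}(A_\beta)\ge\mu_\beta-\sum_{\omega\in\mathcal F\setminus\mathcal F'}\mathbb P_{\mathcal F'}(A_\beta\cap A_\omega).$$
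Together with (5) and (6), this yields
$$\mathbb P_{\mathcal F}(A_\beta)=\mu_\beta+O(\delta\mu_\beta+\Delta_\beta).\tag7$$

Order the patterns and fix $\alpha$. Split its predecessors into families $\mathcal F,\mathcal L,\mathcal H$, according as they share zero, one, or at least two sites with $\alpha$. Let $E$ be the event that no pattern of $\mathcal L\cup\mathcal H$ occurs, and put
$$\varepsilon_\alpha=\delta^2+\Delta_\alpha/\mu_\alpha+\sum_{\beta\in\mathcal L}\Delta_\beta.$$
By (5) and (6), the sum of $\mathbb P_{\mathcal F}(A_\beta\cap A_\omega)$ over distinct $\beta,\omega\in\mathcal L$ is $O(\varepsilon_\alpha)$.

Under $\mathbb P_{\mathcal F}$, the sites of $\alpha$ keep their product law and are independent of the other sites. So for $\beta,\omega\in\mathcal L$,
$$
\mathbb P_{\mathcal F}(A_\alpha\cap A_\beta)=\mathbb P(A_\alpha\mid A_\beta)\,\mathbb P_{\mathcal F}(A_\beta),\qquad
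\mathbb P_{\mathcal F}(A_\alpha\cap A_\beta\cap A_\omega)=O(\mu_\alpha)\,\mathbb P_{\mathcal F}(A_\beta\cap A_\omega),
$$
and $\mathbb P(A_\alpha\mid A_\beta)=O(\mu_\alpha)$. Apply the Bonferroni inequalities to $\mathcal L$, a union bound to $\mathcal H$, and then (5) and (7). We obtain
$$
\mathbb P_{\mathcal F}(E)=1-\sum_{\beta\in\mathcal L}\mu_\beta+O(\varepsilon_\alpha),\qquad
\mathbb P_{\mathcal F}(A_\alpha\cap E)=\mu_\alpha-\sum_{\beta\in\mathcal L}\mathbb P(A_\alpha\cap A_\beta)+O(\mu_\alpha\varepsilon_\alpha).
$$
The two sums are $O(\delta)$ and $O(\delta\mu_\alpha)$ respectively, and $\mathbb P_{\mathcal F}(E)\ge1-2\delta$. Dividing gives
$$\mathbb P_{\mathcal F\cup\mathcal L\cup\mathcal H}(A_\alpha)=\mu_\alpha-\sum_{\beta\in\mathcal L}\operatorname{Cov}(\mathbf 1_{A_\alpha},\mathbf 1_{A_\beta})+O(\mu_\alpha\varepsilon_\alpha).$$
This probability $y$ is at most $2\mu_\alpha\le1/4$, so $\log(1-y)=-y+O(\mu_\alpha^2)$, and $\mu_\alpha^2\le\Delta_\alpha$. Now sum over $\alpha$, using
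$$\sum_\alpha\mu_\alpha\varepsilon_\alpha\le\delta^2\sum_\alpha\mu_\alpha+(1+\delta)\sum_\alpha\Delta_\alpha.\qquad∎$$

*Proof of Theorem 1.* We have $kNp^k=O(\theta)$, so the hypothesis forces $k\ge\ell$ for large $N$. By Lemma 6, $\delta=O(\theta)$, so Lemma 7 applies if $\theta_0$ is small. By Lemma 5, $\sum_\alpha\Delta_\alpha=O(\lambda kp^{k/2}+\lambda/N)$. This is an admissible error, because
$$kp^{k/2}=O\big(\sqrt{k\theta/N}\big)=O\big(\theta/\sqrt k+k^{3/2}/N\big).$$

Let $\chi_\alpha(v)$ equal $\sqrt{q/p}$ on the body of $\alpha$, equal $-\sqrt{p/q}$ at its head, and vanish elsewhere. If $\alpha\cap\beta=\{v\}$, the covariance in Lemma 7 is $\mu_\alpha\mu_\beta\chi_\alpha(v)\chi_\beta(v)$. By Lemma 5(ii), the sum of the covariances is
$$\sum_v\Big(\sum_\alpha\mu_\alpha\chi_\alpha(v)\Big)^2+O(\lambda k^6p^k).$$
By Lemma 6, the inner sum is $\sqrt{q/p}\,(\lambda k/N)\big(h(v/N)+O(1/k)\big)$. Hence the first term is $\lambda\theta(\kappa+O(1/k))$. With (4), this proves the claimed expansion for the probability that no pattern occurs.

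In the interval model that event is $\{U<k\}$. For the convention of [1], omit the headless patterns throughout.

In the cyclic model that event is $G$. If $G$ holds but $W\ge k$, then $\xi=1$ on one of the following:

* a $k$-term progression whose difference has order in $[k,k+\sqrt k)$;
* a whole coset of a subgroup of order at least $k$.

There are $O(Nk^{3/2})$ such progressions, and at most $\sum_{m\le N}N/m=O(Nk)$ cosets. Fix a $k$-subset of each coset and apply (5). This gives
$$\mathbb P(W\ge k\mid G)=O(Nk^{3/2}p^k)=O(\lambda k^{3/2}/N)=o(1).$$
So $\log\mathbb P(W<k)=\log\mathbb P(G)+O(\lambda k^{3/2}/N)$, with either convention. ∎

## 4. The variational problem

**Lemma 8.** The minimum in (2) is attained at a continuous $f\ge0$ satisfying
$$f=Kg,\qquad\text{where }g(I)=\theta e^{-f_I}.\tag8$$
The function $\Phi$ is concave and continuous, satisfies $0<\Phi(\theta)<\theta$ for $\theta>0$, and has the properties stated in Theorem 3.

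*Proof.* The functional is convex and coercive, and it is lower semicontinuous by Fatou's lemma. So it has a minimiser $f$. Replacing $f$ by $\max(f,0)$, we may assume $f\ge0$. Differentiating in bounded directions gives (8). Hence $f$ is continuous, and so is $g$.

As an infimum of affine functions, $\Phi$ is concave, and so continuous on $(0,\infty)$. The minimum is positive. It is less than $\theta$ because $f=0$ does not satisfy (8).

In the cyclic model, (8) says that $f$ is a constant $w$ with $w=\theta e^{-w}$. Thus $\Phi=w+w^2/2$. In both models $f\le\theta h\le2\theta$, so $\theta e^{-2\theta}\le\Phi(\theta)\le\theta$. This gives the behaviour at 0.

The constant function $\log\theta$ gives $\Phi(\theta)\le1+\frac12\log^2\theta$. For the converse, fix $\epsilon>0$. Choose a continuous $g_\epsilon\ge0$ that vanishes when $|I|<1/(1+\epsilon)$, normalised to have mean 1. Then
$$\mathbb Eg_\epsilon(I)=1,\qquad\|Kg_\epsilon\|\le1+\epsilon.\tag9$$
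By Jensen's inequality, the minimiser satisfies
$$\Phi(\theta)\ge\theta\,\mathbb Ee^{-f_I}\ge\frac{\theta}{\max g_\epsilon}\,e^{-(1+\epsilon)\|f\|}.$$
Hence $(1+\epsilon)\|f\|\ge(1-o(1))\log\theta$ as $\theta\to\infty$. Since $\Phi\ge\frac12\|f\|^2$, the lemma follows. ∎

## 5. Proof of Theorem 3

By passing to subsequences, we may assume that $\theta$ converges in $[0,\infty]$. If $\theta\to0$, Theorem 1 gives the result. Otherwise define $f$ as follows:

* if $\theta\to\theta_*\in(0,\infty)$, let $f$ be the minimiser for $\theta_*$;
* if $\theta\to\infty$, let $f$ be the constant $\log\theta$.

In both cases $\frac12\|f\|^2+\theta\,\mathbb Ee^{-f_I}\sim\Phi(\theta)$. Put $t=\max(1,\log\theta)$. The hypothesis on $k$ gives $t=o(\sqrt k)$.

### 5.1 Lower bound on the probability

Consider all $k$-term progressions $(a,d)$. In the cyclic model this means all $1\le d<N/2$ of order at least $k$. Split them into *blocks*, each consisting of at most $k$ consecutive translates $(a,d),(a+d,d),\dots$. This can be done with $O(n/k)$ blocks. Indeed, the interval model has $O(N^2/k^2)$ pairs consisting of a difference $d$ and a residue class modulo $d$, and in the cyclic model each cycle has length at least $k$.

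Let $E_B$ be the increasing event that $\xi=1$ on some progression of the block $B$. Then $\{L<k\}=\bigcap_BE_B^c$.

Put $s=1-k^{-1/2}$. Write $\xi_v=\eta_v\zeta_v$, with independent $\eta_v\sim$ Bernoulli($p/s$) and $\zeta_v\sim$ Bernoulli($s$). For every $\eta$ we have $\mathbb P(E_B\mid\eta)\le ks^k=o(1)$. Harris's inequality in the variables $\zeta$ therefore gives
$$\mathbb P(L<k)\ge\mathbb E\exp\Big(-(1+o(1))\sum_B\mathbb P(E_B\mid\eta)\Big).$$

Let $\widetilde{\mathbb P}$ be the product law in which the mean of $\eta_v$ is multiplied by $e^{-f(v/N)/k}$, and $\zeta$ is unchanged. By (3),
$$-\log\mathbb P(L<k)\le D(\widetilde{\mathbb P}\|\mathbb P)+(1+o(1))\sum_B\widetilde{\mathbb P}(E_B).$$
Since $\max f=o(k)$ and $s\to1$, Taylor's formula gives
$$D(\widetilde{\mathbb P}\|\mathbb P)\sim\frac p{2qk^2}\sum_vf(v/N)^2\sim\tfrac12M\|f\|^2.$$

If $E_B$ occurs, then either the first progression of $B$ is all ones, or a later one is all ones and is preceded by a zero. The latter events are the $A_\alpha$ with $\alpha\in\mathcal E$, apart from $O(Nk^{3/2})=O(n/k)$ exceptions in the cyclic model. Uniformly in $\alpha\in\mathcal E$, we have $\widetilde{\mathbb P}(A_\alpha)\sim\mu e^{-f_{I_\alpha}}$. Since $\max f-\min f=O(1)$, Lemma 6 gives
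$$\sum_B\widetilde{\mathbb P}(E_B)\le\sum_{\alpha\in\mathcal E}\widetilde{\mathbb P}(A_\alpha)+O(n/k)\,p^ke^{-\min f}\sim\lambda\,\mathbb Ee^{-f_I}.$$
Consequently,
$$-\log\mathbb P(L<k)\le(1+o(1))M\Phi(\theta).\tag{10}$$
The convention of [1] only enlarges the event, so (10) holds for it too.

### 5.2 Upper bound: setup

Put $J=-\log\mathbb P(G)$. It remains to prove $J\ge(1-o(1))M\Phi(\theta)$. By (10), we know that $J=O(Mt^2)$.

We condition on $G$ and reveal most of the sites one at a time. To each pattern we attach the likelihood ratio for forcing the revealed sites to agree with it. Patterns with no revealed site in common have uncorrelated likelihood ratios. This lets us show that many patterns survive unless much entropy has been spent. Janson's inequality then handles the unrevealed sites.

Put $\gamma=(t^2/k)^{1/4}$, so that $\gamma\to0$. After passing to a further subsequence, choose parameters as follows.

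| Case | Assumption | $\sigma$ | $T$ | $T_0$ |
|---|---|---|---|---|
| A | $\theta\to\theta_*$ | $\sqrt k$ | $1+\max f$ | $0$ |
| B | $\theta\to\infty,\ t\le k^{1/8}$ | $\sqrt k$ | $t-3\log t$ | $T$ |
| C | $\theta\to\infty,\ t>k^{1/8}$ | $0$ | $t-3\log k$ | $T$ |

In every case $T>0$ and
$$\frac{e^T}{\theta}\big(k^2p^\sigma+kN^{-1/5}\big)=O(1/k).\tag{11}$$

Fix a set $S$ of sites and a family $\mathcal E'\subset\mathcal E$ of size $(1-o(1))n$, such that every $\alpha\in\mathcal E'$ has its head outside $S$ and satisfies $\sigma\le|\alpha\cap S|\le3\sigma$. In Case C take $S=\emptyset$. Otherwise such a set exists: if each site is included independently with probability $2/\sqrt k$, each pattern meets the requirements with probability $1-o(1)$. Let $R$ be the complement of $S$. For the rest of this section, patterns belong to $\mathcal E'$.

Let $Q=\mathbb P(\cdot\mid G)$. For $v\in R$, let $\mathcal F_v$ be the $\sigma$-field generated by the $\xi_u$ with $u\in R$ and $u<v$. Put $r_v=Q(\xi_v=1\mid\mathcal F_v)$. Let $H$ be the relative entropy of the $Q$-law of $\xi_R$ with respect to its $\mathbb P$-law. The chain rule and Bayes' formula give
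$$H=\sum_{v\in R}\mathbb E_QD(r_v\|p),\qquad J=H+\mathbb E_Q\big[-\log\mathbb P(G\mid\xi_R)\big].\tag{12}$$
Define $x\ge0$ by $H=Mx^2/2$. Since $H\le J$, we have $x=O(t)$.

Define the $\mathcal F_v$-measurable variables
$$b_v=\mathbf 1\{|r_v-p|>\gamma\},\qquad\phi_v=\begin{cases}\max(0,\log(p/r_v)),&b_v=0,\\0,&b_v=1.\end{cases}$$
Taylor's formula gives $D(r_v\|p)\ge(1-O(\gamma))\,p\phi_v^2/(2q)$. Pinsker's inequality gives $D(r_v\|p)\ge2\gamma^2b_v$. Therefore
$$\sum_{v\in R}\mathbb E_Q\phi_v^2\le(1+o(1))\frac{Nx^2}{k^2},\qquad\sum_{v\in R}\mathbb E_Qb_v=O\Big(\frac{Mt^2}{\gamma^2}\Big)=O(Mk\gamma^2).\tag{13}$$
Finally, put
$$X_\alpha=\sum_{v\in\alpha\cap R}\phi_v,\qquad B_\alpha=\sum_{v\in\alpha\cap R}b_v.$$

### 5.3 Stopped likelihood ratios

Call $\alpha$ *active* at $v\in\alpha\cap R$ if
$$\sum_{u\in\alpha\cap R,\ u\le v}b_u=0\qquad\text{and}\qquad\sum_{u\in\alpha\cap R,\ u\le v}\phi_u\le T.$$
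This event lies in $\mathcal F_v$. For $v\in R$ define
$$
m_{\alpha,v}=\begin{cases}\xi_v/r_v,&\alpha\text{ is active at }v\text{, and }v\text{ is in its body},\\(1-\xi_v)/(1-r_v),&\alpha\text{ is active at }v\text{, and }v\text{ is its head},\\1,&\text{otherwise.}\end{cases}
$$
Put $Z_\alpha=\prod_{u\in R}m_{\alpha,u}$ and $Z_\alpha^v=\prod_{u\in R,\,u<v}m_{\alpha,u}$. Since $\mathbb E_Q[m_{\alpha,v}\mid\mathcal F_v]=1$, any product of these factors with at most one factor per site has mean 1. Likewise $\mathbb E_Q[Z_\alpha\mid\mathcal F_v]=Z_\alpha^v$.

At an active body site, $m_{\alpha,v}\le e^{\phi_v}/p$. The $\phi_v$ at active sites sum to at most $T$, and the head factor is $O(1)$. So a product of any $j$ of the factors of $Z_\alpha$ is $O(e^Tp^{-j})$. In $Z_\alpha Z_\beta$, bound in this way the factors of $Z_\alpha$ at the common sites. The remaining product has mean 1. Hence
$$
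\mathbb E_Q[Z_\alpha Z_\beta]=\begin{cases}1,&\text{if }\alpha\cap\beta\cap R=\emptyset,\\O\big(e^Tp^{-|\alpha\cap\beta\cap R|}\big),&\text{always.}\end{cases}\tag{14}
$$
The same holds for $Z_\alpha^vZ_\beta^v$, with $R$ replaced by $\{u\in R:u<v\}$.

**Lemma 9.** Fix a continuous $g\ge0$. For a family of random variables $F=(F_\alpha)$, write
$$\langle F\rangle=\frac1n\sum_{\alpha\in\mathcal E'}g(I_\alpha)\,\mathbb E_Q[Z_\alpha F_\alpha].$$
Then
$$\langle1\rangle=\mathbb Eg(I)+o(1),\qquad\langle X\rangle\le(\|Kg\|+o(1))\,x,\qquad\langle B\rangle=o(1).$$

*Proof.* The first claim follows from $\mathbb E_QZ_\alpha=1$ and Lemma 6. For $v\in R$ put
$$Y_v=\frac1n\sum_{\alpha\ni v}g(I_\alpha)Z_\alpha^v,\qquad y_v=\mathbb E_QY_v.$$
Conditioning on $\mathcal F_v$ gives
$$\langle X\rangle=\sum_{v\in R}\mathbb E_Q[Y_v\phi_v],\qquad\langle B\rangle=\sum_{v\in R}\mathbb E_Q[Y_vb_v].$$
By Lemma 6, $y_v=O(k/N)$ and $\sum_vy_v^2\le(\|Kg\|^2+o(1))k^2/N$.

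By (14), pairs with $\alpha\cap\beta=\{v\}$ contribute nothing to $\operatorname{Var}_QY_v$. Each remaining pair contributes for at most $k+1$ sites $v$. There are $O(nk)$ intersecting pairs with equal differences, including $\alpha=\beta$, and each satisfies $|\alpha\cap\beta\cap R|\le k+1-\sigma$. Pairs with different differences are controlled by $\Gamma$. Using (14), Lemma 5(iii) and (11), we get
$$
\sum_{v\in R}\operatorname{Var}_QY_v=O\Big(\frac{ke^T}{n^2}\big(nkp^{\sigma-k}+p^{-2k}\Gamma\big)\Big)
=O\Big(\frac{e^T}\lambda\big(k^2p^\sigma+kN^{-1/5}\big)\Big)=O\Big(\frac1{kM}\Big).
$$
This is $o(k^2/N)$. So $\sum_v\mathbb E_QY_v^2\le(\|Kg\|^2+o(1))k^2/N$, and Cauchy–Schwarz with (13) gives the bound on $\langle X\rangle$.

Finally, write $Y_v=y_v+(Y_v-y_v)$ and apply Cauchy–Schwarz to the second part. By (13),
$$\langle B\rangle=O\Big(\frac kN\,Mk\gamma^2\Big)+O\Big(\sqrt{\frac{Mk\gamma^2}{kM}}\Big)=O(\gamma).\qquad∎$$

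### 5.4 The unrevealed sites

Put
$$F_\alpha=e^{-\max(X_\alpha,T_0)}\,\mathbf 1\{B_\alpha=0,\ X_\alpha\le T\},\qquad c_\alpha=(1-\gamma/q)\,\mu\,p^{-|\alpha\cap S|}Z_\alpha F_\alpha.$$
These are functions of $\xi_R$. If $c_\alpha>0$, then $\alpha$ is active throughout $\alpha\cap R$, and $\xi_R$ agrees with $\alpha$. In that case $Z_\alpha\le e^{X_\alpha}p^{|\alpha\cap S|-k}/(q-\gamma)$. Hence $0\le c_\alpha\le1$.

Fix $\xi_R$, and toss an independent coin with success probability $c_\alpha$ for each $\alpha$. Let $E_\alpha$ be the event that this coin succeeds and $\xi=1$ on $\alpha\cap S$. On $G$, no $E_\alpha$ occurs. Janson's inequality gives
$$
-\log\mathbb P(G\mid\xi_R)\ge\sum_\alpha c_\alpha p^{|\alpha\cap S|}-\frac12\sum_{\substack{\alpha\ne\beta\\\alpha\cap\beta\cap S\ne\emptyset}}c_\alpha c_\beta\,p^{|(\alpha\cup\beta)\cap S|}.
$$
The $Q$-mean of a term in the second sum is at most $e^{-2T_0}\mu^2p^{-|\alpha\cap\beta\cap S|}\,\mathbb E_Q[Z_\alpha Z_\beta]$. There are three kinds of pairs.

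* **Equal differences.** Here $c_\alpha c_\beta=0$ by Lemma 5(i), because heads lie in $R$.
* **Exactly one common site.** This site lies in $S$, so $\mathbb E_Q[Z_\alpha Z_\beta]=1$. By Lemma 6 there are $O(n^2\sigma k/N)$ such pairs. They contribute $O(e^{-2T_0}\lambda\theta\sigma/k)$.
* **All other pairs.** By (14), they contribute $O(e^{T-2T_0}\Gamma)$.

Substituting in (12) and dividing by $M$ yields
$$
\frac JM\ge\frac{x^2}2+(1-o(1))\frac\theta n\sum_\alpha\mathbb E_Q[Z_\alpha F_\alpha]-O\Big(e^{-2T_0}\Big(\frac{\theta^2\sigma}k+\theta e^TN^{-1/5}\Big)\Big).\tag{15}
$$

**Case A.** The last term of (15) is $o(1)$, and $x=O(1)$. Take $g(I)=\theta_*e^{-f_I}$. By (8), $Kg=f$ and $\mathbb E[g(I)f_I]=\|f\|^2$. We have
$$\theta_*F_\alpha\ge g(I_\alpha)\big(1+f_{I_\alpha}-X_\alpha-TB_\alpha\big).$$
Indeed, if $B_\alpha=0$ and $X_\alpha\le T$, this is the inequality $e^y\ge1+y$. Otherwise the right side is nonpositive, by the choice of $T$. Now (15) and Lemmas 6 and 9 give
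$$
\frac JM\ge\frac{x^2}2+\mathbb Eg(I)+\|f\|^2-x\|f\|-o(1)\ge\mathbb Eg(I)+\tfrac12\|f\|^2-o(1)=\Phi(\theta_*)-o(1).
$$

**Cases B and C.** Put $\Lambda=\theta e^{-T}$. This equals $t^3$ in Case B and $k^3$ in Case C. In both cases $T\sim t$, $\Lambda/t^2\to\infty$ and $\Lambda\sigma/k\to0$. The last term of (15) is therefore
$$O(\Lambda^2\sigma/k+\Lambda N^{-1/5})=o(\Lambda).$$

Suppose that $x\le(1-2\epsilon)t$ along a subsequence, for some fixed $\epsilon\in(0,1/2)$. Apply Lemma 9 with $g=g_\epsilon$ from (9). For large $N$ it gives $\langle X\rangle\le(1-\epsilon)T$. Since $e^TF_\alpha\ge1-X_\alpha/T-B_\alpha$, we get $\langle F\rangle\ge(\epsilon-o(1))e^{-T}$. Then (15) gives
$$J/M\ge\big(\epsilon/\max g_\epsilon-o(1)\big)\Lambda,$$
which contradicts $J=O(Mt^2)$.

Thus $x\ge(1-o(1))t$, and
$$J\ge H\ge(1-o(1))Mt^2/2\sim M\Phi(\theta).$$
This completes the proof of Theorem 3. ∎

## 6. The remaining proofs

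*Proof of Corollary 2.* If $k>4\ell$, then $\lambda$ and $\mathbb P(L\ge k)$ are both $O(N^{-2})$, and both parts are immediate. So assume $k\le4\ell$.

(a) The quantity $\lambda$ decreases in $k$, and consecutive values have bounded ratio. Let $k_0$ be the least $k$ with $\lambda\le\log^2N$. For $k\ge k_0$, Theorem 1 gives
$$\log\big(e^\lambda\,\mathbb P(L<k)\big)=\frac\kappa2\lambda\theta+\frac{\rho\lambda}N+O\Big((\lambda+\lambda^2)\frac{k^{3/2}}N\Big).$$
The right side is $O(\log^6N/N)$, and $(\lambda+\lambda^2)e^{-\lambda}$ is bounded. Exponentiating gives the expansion.

For $k<k_0$, the claimed main term is $O(N^{-2})$. So is $\mathbb P(L<k)\le\mathbb P(L<k_0)$, because $\lambda\asymp\log^2N$ at $k_0$.

The upper bound $O(\log^2N/N)$ now follows from $\rho\le k^2$. For the matching lower bound, choose $k$ with $\lambda\asymp1$ and use $\rho\ge0$.

(b) If $\lambda=o(\sqrt N/\log N)$, then $\theta$ and $\lambda\theta$ tend to 0, and Theorem 1 gives (1).

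Otherwise, pass to a subsequence on which $\lambda\ge c\sqrt N/\log N$ for some $c>0$, and on which one of the following holds.

* $\theta\to0$. Then $k\geq\ell$, and Theorem 1 gives $\log(e^\lambda\mathbb P(L<k))\sim\kappa\lambda\theta/2$. This is bounded away from 0.
* $\theta$ is bounded away from 0 and $\lambda=O(N)$. Then $k\ge\ell-O(\log\ell)$, so Theorem 3 applies. By Lemma 8, $\Phi(\theta)/\theta$ is nonincreasing and less than 1. Hence $e^\lambda\mathbb P(L<k)\to\infty$.
* $\lambda/N\to\infty$. Then $e^\lambda\mathbb P(L<k)\ge e^\lambda q^N\to\infty$.

In each case (1) fails. ∎

*Proof of Proposition 4.* We use the classical digit construction, which goes back to Erdős and Turán [10] and to Szekeres. Translate the interval to $\{0,\dots,N-1\}$ and choose a prime $r\in(k/2,k]$. Let $j$ be the least integer with $r^j\ge kNp^k$. Then $j=O(1+(\ell-k)/\log k)$.

Let $B$ be the set of sites for which one of the last $j$ base-$r$ digits equals $r-1$. Then $|B|\le jN/r$.

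Suppose $r^i$ is the largest power of $r$ dividing $d$, with $i<j$. Along $r$ consecutive terms of a progression with difference $d$, the digit in position $i$ takes every value. So $B$ meets every $k$-term progression whose difference is not divisible by $r^j$. At most $N^2/r^j$ progressions remain. By Harris's inequality,
$$\mathbb P(U<k)\ge q^{|B|}(1-p^k)^{N^2/r^j}\ge\exp\big(-O(jN/k)\big).$$
This is the stated bound. In the range of the last assertion, $M\Phi(\theta)\asymp N(\ell-k)^2/k^2$, which is of larger order. ∎
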